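\documentclass[10pt]{article}
\usepackage[small]{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{.5em}{}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{question}[prop]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{{\bf P}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\C}{{\bf C}}
\newcommand{\Hb}{\overline{\mathcal H}}
\newcommand{\Hdg}{\Hb_{d,g}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mg}{\Mb_g}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
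\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\newcommand{\sfN}{\mathsf N}\newcommand{\sfT}{\mathsf T}
\newcommand{\sfD}{\mathsf D}\newcommand{\sfX}{\mathsf X}
\newcommand{\sfH}{\mathsf H}\newcommand{\fg}{\mathfrak g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}

\title{The Sweeping Slope of Hurwitz Space in Low and High Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest slope of a sweeping family of degree $d$, genus $g$ covers of $\P^1$ for $d=4,5,6$ and all but finitely many $g$. In degree six the extremal families come from pencils on genus one fibrations, and the matching upper bound uses a family of $E_8$-bundles. In these degrees the answer tends to $5+6/d$ as the genus grows. We show that this pattern breaks down: when $d$ is large and $g\gg d$, every sweeping family has slope less than $5$.
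\end{abstract}

\subsection{Introduction.}
The slope of a complete one parameter family $S$ of stable curves is $\delta\cdot S/\lambda\cdot S$. A subvariety of $\Mg$ which is swept out by families of a given slope lies in every effective divisor of smaller slope. The first subvarieties on which to test this principle are the loci of $d$-gonal curves. One is led to the {\sl sweeping slope} $s(\Hdg)$ of the compactified Hurwitz space, the supremum of the slopes of those families whose deformations pass through a general point.

The hyperelliptic value $8+4/g$ is due to Cornalba and Harris \cite{CH}. For trigonal curves the answer is $7+6/g$ in even genus and $7+20/(3g+1)$ in odd genus; see Stankova \cite{Sta} and Deopurkar--Patel \cite{DP13}. Beorchia and Zucconi \cite{BZ} proved slope bounds for tetragonal fibrations. Patel \cite{Pat} combined the Maroni and Casnati--Ekedahl divisors to obtain
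\[
s(\Hb_{4,g})=\frac{13}2+\frac{15}{2g}\quad(g\equiv3\bmod6),\qquad
s(\Hb_{5,g})=\frac{31}5+\frac{44}{5g}\quad(g\equiv16\bmod20).
\]

This leaves three problems. In the other congruence classes at least one of Patel's two divisors does not exist. From degree six on, there is no analogue of the structure theorems which supply the sweeping families. Finally, every value above tends to $5+6/d$, and one would like to know whether this holds in all degrees. We solve the first problem and the degree six case of the second, apart from finitely many genera, and we answer the third in the negative.

\subsection{Outline and main results.}
Section \ref{sec:classes} collects the divisor theory we need, including a short treatment of the boundary. In Section \ref{sec:45} we remove the congruence conditions from Patel's theorem. Put
\[
\delta_{d,g}=\Big(5+\frac6d\Big)g+\frac{(d-1)(d+6)}d,
\]
so that Patel's values are $\delta_{d,g}/g$.

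\begin{maintheorem}[Degrees four and five]\label{thm:45}
Let $d=4$ and $g\ge6$, or let $d=5$ and $g$ be sufficiently large. Then
\[
s(\Hdg)=\max\left\{\frac{\delta_{d,g}+(12-d)a_1}{g+a_1},\ \frac{\delta_{d,g}+a_2}{g}\right\},
\]
where $a_1$ and $a_2$ are given by
\[
\begin{array}{lll}
d=4:& a_1=0,\frac12,\frac14\ \text{ for } g\equiv0,1,2\bmod 3;& a_2=\frac12,0\ \text{ for } g\equiv0,1\bmod2;\\[4pt]
d=5:& a_1=0,\frac35,\frac25,\frac15\ \text{ for } g\equiv0,1,2,3\bmod 4;& a_2=\frac15,0,\frac3{10},\frac4{15},\frac25\ \text{ for } g\equiv0,\dots,4\bmod5.
\end{array}
\]
\end{maintheorem}

In Section \ref{sec:fibrations} we show that a general hexagonal curve moves in a pencil on a genus one fibration. Section \ref{sec:E8} shows that these pencils are optimal.

\begin{maintheorem}[Degree six]\label{thm:6}
Let $g\ge10$ and $g\ne12,14,18,24$. Put $\rho=0,6,2,3,4$ for $g\equiv0,1,2,3,4\bmod5$ respectively. Then
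\[
s(\Hb_{6,g})=6+\frac{60}{6g-\rho}.
\]
In the four excluded genera the right side is a lower bound.
\end{maintheorem}

In both theorems the value is attained by a sweeping family of rational curves. Section \ref{sec:high} treats large degrees.

\begin{maintheorem}[High degree]\label{thm:high}
There is a $d_0$ such that, for every $d\ge d_0$ and all sufficiently large $g$,
\[
s(\Hdg)\le5-\frac1d.
\]
\end{maintheorem}

The proof adapts the method of repeated restriction to the boundary with which Bakker and Grushevsky \cite{BG} showed that the slope of $\Mg$ tends to zero. Their theorem does not bound $s(\Hdg)$ for $g\gg d$, because their divisors may contain the $d$-gonal locus. We do not determine the limit of $s(\Hdg)$ for any $d\ge7$.

\subsection{Notation and conventions.}
We work over $\C$ and put $n=g+d-1$ and $b=2n$. In statements about divisor classes we assume $g\ge2d-2$, so that $\Hdg\to\Mg$ is generically finite onto its image. A bundle on $\P^1$ is {\sl balanced} if the degrees of its summands differ by at most one, and {\sl perfectly balanced} if they are equal. Intersection numbers computed on an auxiliary finite cover are divided by the degree of that cover.

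\section{Divisor classes.}\label{sec:classes}

\subsection{The boundary.}
Fix a normal projective variety $M$, finite and surjective over the coarse space of $\Hdg$, which carries a family of admissible $S_d$-covers $\widetilde\cC\to\cP$ with ordered branch points. For $\Q$-divisors on $M$, write $X\succeq X'$ if $X-X'$ is $\Q$-linearly equivalent to an effective divisor. When computing classes we discard closed subsets of codimension two in $M$.

At a general point of a boundary divisor the target has two components. Choose one with $j\le n$ branch points and call it the {\sl bubble}. We write $\Delta$ for the boundary divisor taken with its multiplicity in the pullback of the boundary of $\Mb_{0,b}$. Contracting the bubbles gives a $\P^1$-bundle $\pi\colon Y\to M$ with branch divisor $B$. Put $\sigma=-\frac12K_{Y/M}$, so that $\pi_*\sigma^2=0$, and define $h$ by $B=b\sigma+\pi^*h$. Let $\psi$ be the sum of the cotangent classes of $\cP$ at the branch points. The discriminant of $B$ and the standard formula on $\Mb_{0,b}$ give
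\[
h=\sum h_j\Delta,\qquad\psi=\sum\psi_j\Delta,\qquad h_j=\frac{j(j-1)}{2(b-1)},\qquad\psi_j=j-2h_j.
\]

Consider the components of degree greater than one over the bubble. Let $m_1,\dots,m_l$ be the local degrees at their nodes, and put $e=\sum m_i$ and $\Sigma=\sum1/m_i$. Then
\begin{equation}\label{eq:hodge}
\lambda=\sum\Big(\frac{\psi_j}8-\frac{e-\Sigma}{12}\Big)\Delta,\qquad
\delta=\sum\delta_\Delta\Delta\quad\text{with }\delta_\Delta\le\Sigma.
\end{equation}
The first formula is proved in \cite{KKZ,GK}. The second holds because a node of local degree $m_i$ has thickness $1/m_i$, and the degree one components over the bubble are rational tails.

Among the divisors with $j=2$ we single out three types: $\sfN$ (an irreducible nodal curve), $\sfT$ (triple ramification) and $\sfD$ ($(2,2)$ ramification). For these, $(e-\Sigma,\delta_\Delta)$ is $(0,2)$, $(\frac83,0)$ and $(3,0)$. As in \cite{Pat}, all other boundary divisors are called {\sl higher}. ``Coefficients'' always refer to the explicit boundary expressions given in this section.

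\begin{lem}\label{lem:push}
Suppose that $s\lambda-\delta=X+\sum y_\Delta\Delta$ with $X$ pseudoeffective, and that $y_\Delta\ge0$ whenever $\Delta$ is not contracted by $M\to\Mg$. Then $s(\Hdg)\le s$.
\end{lem}

\begin{proof}
Let $M\to Z\to\Mg$ be the Stein factorization and let $A$ be ample on $\Mg$. Its pullback is big, so $X+\eps A\succeq0$ for all rational $\eps>0$. Pushing forward along the birational map $M\to Z$ shows that the $\Q$-Cartier class $s\lambda-\delta+\eps A$ is effective on $Z$. It is therefore nonnegative on sweeping families.
\end{proof}

\begin{lem}\label{lem:boundary}
Let $\Delta$ be a higher boundary divisor which is not contracted. Then $j\ge3$, exactly one component over the bubble has degree greater than one, and $j\ge3e+l-4$. For $s\le8$, the coefficient of $\Delta$ in $s\lambda-\delta$ is at least
\[
\frac s8\psi_j-\min\Big(d,\ \frac j4+1,\ \frac j2\Big).
\]
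\end{lem}

\begin{proof}
Put the node of the target at infinity. Each component of the source then carries a rational function with poles at its nodes. Varying these functions while fixing their polar divisors does not change the stable model.

If $j=2$, the cover of the other side has two components, because $\Delta$ is higher. Adding a constant to one of the two functions gives a contracted curve in $\Delta$. (If one component has degree one, move the node instead.) Hence $j\ge3$. If two components over the bubble had degree greater than one, adding a constant to one function would again give a contracted curve.

Let $\gamma$ be the genus of the unique such component, so that $j=2\gamma-2+e+l$. Its function moves with at least $e+1-\gamma$ parameters. These must be accounted for by the affine group of the target and the automorphisms of the pointed component. If the latter group is infinite, then $\gamma=0$ and $e+1\le2+(3-l)$, which contradicts $j\ge3$. Thus $\gamma\ge e-1$, that is, $j\ge3e+l-4$.

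Finally $\frac s{12}(e-\Sigma)+\Sigma\le e-\frac13(e-\Sigma)$. Since $e-\Sigma\ge e-l$, this is at most $\min(d,j/4+1)$. For $j=3$ we have $(e,l)=(2,1)$ and it equals $3/2$. For $j\ge4$ we have $j/4+1\le j/2$.
\end{proof}

\subsection{Bundles attached to representations.}
A {\sl weighting} of a representation $V$ of $S_d$ assigns to each transposition $\tau$ a cocharacter $\gamma_\tau$ of $GL(V)$, such that $\gamma_\tau(-1)=\tau$ and $\gamma_{u\tau u^{-1}}=u\gamma_\tau u^{-1}$ for $u\in S_d$. It determines a bundle $\cV$ on the target of a simply branched cover. Away from the branch divisor, the sections of $\cV$ are the equivariant $V$-valued functions $f$ on the Galois closure. Along a ramification divisor with inertia $\tau$ we require $\gamma_\tau(y)^{-1}f$ to be regular, where $y^2$ is a local equation of the branch divisor. On $Y$ we take the reflexive extension, which we may assume locally free.

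The {\sl standard weighting} has weight $0$ on the invariants $V_\tau^+$ and weight $1$ on the anti-invariants $V_\tau^-$. It is understood unless another is specified. It gives the bundles studied in \cite{CVZ}, with $c_1(\cV)=-\frac p2B$ for $p=\dim V_\tau^-$.

For a bundle $\cG$ of rank $r$ on $Y$, define classes $\nu(\cG)$ and $\beta(\cG)$ on $M$ by
\[
\frac{c_1(\cG)}r=\mu\sigma+\pi^*\nu(\cG),\qquad\beta(\cG)=\pi_*\Big(\frac{c_1(\cG)^2}{2r}-ch_2(\cG)\Big).
\]
Thus $\beta$ is the Bogomolov expression. It is unchanged by dualizing, and $\beta/\rk$ is additive in tensor products.

\begin{prop}\label{prop:beta}
Let the weights of $\gamma_\tau$ be $\gamma_1,\dots,\gamma_r$, with mean $\bar\gamma$, and put $q=\frac18\sum(\gamma_i-\bar\gamma)^2$. Then
\[
\beta(\cV)=q\psi-\sum\ell_\Delta\Delta,\qquad\ell_\Delta\ge0.
\]
For fixed $\Delta$, the number $\ell_\Delta$ depends only on the restriction of the weighted representation to the monodromy group $G_\Delta$ of the bubble. For the standard weighting the following hold.
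\begin{enumerate}
\item If $V=\bigoplus V_i$ under $G_\Delta$, with invariants $r_i,p_i$, then $\ell_\Delta\ge\frac{j^2}8\sum r_i(p_i/r_i-p/r)^2$.
\item For the types $\sfN,\sfT,\sfD$, the number $2\ell_\Delta+p^2/r$ equals $p$, $p-\frac49p''$, $\frac12(p+p')$ respectively. Here $p'$ is the dimension of the common $(-1)$-eigenspace of two disjoint transpositions, and $p''$ is the multiplicity in $V$ of the two dimensional irreducible representation of $S_3$.
\end{enumerate}
\end{prop}

\begin{proof}
Modify the trivial bundle $V\otimes\cO$ on $\widetilde\cC$ by using the frames $\gamma_\tau(y)$ along the ramification divisor $R$. Call the result $\widetilde\cV$. The components of $R$ are disjoint and $R^2$ pushes forward to $-\psi/4$, so $\beta(\widetilde\cV)=q\psi$. Away from the bubbles, $\widetilde\cV$ is the pullback of $\cV$. The difference of Bogomolov expressions is therefore a sum of local terms $\ell_\Delta\Delta$. We compute them over a general complete intersection curve in $M$, modifying the bundle at one bubble at a time.

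We use the following fact.
\begin{itemize}
\item[$(*)$] Let $f\colon Z'\to Z$ be a birational morphism of normal projective surfaces. If bundles $\cG'$ on $Z'$ and $\cG$ on $Z$ agree off the exceptional curves, then $\beta(\cG')\ge\beta(\cG)$.
\end{itemize}
Indeed, $f_*((\End\cG')^{\otimes k})$ has finite colength in $(\End\cG)^{\otimes k}$, and $R^1f_*$ has finite length. So the Euler characteristic of $(\End\cG')^{\otimes k}$ is at most that of $(\End\cG)^{\otimes k}$. By Riemann--Roch, $\chi(\cO_{Z'})-2k\beta(\cG')/r\le\chi(\cO_Z)-2k\beta(\cG)/r$. Now let $k\to\infty$.

This proves $\ell_\Delta\ge0$. Let $\Gamma$ be the exceptional Cartier divisor of $\cP\to Y$ over $\Delta$. Then $\Gamma^2$ pushes forward to $-\Delta$, and the pullback of $B$ contains $j\Gamma$. In (1), put $\mu_i=jp_i/2r_i$ and pass to a finite cover on which the $\mu_i\Gamma$ are Cartier. The bundles $\widetilde\cV_i(-\mu_i\Gamma)$ have trivial determinant near $\Gamma$. Replacing $\widetilde\cV$ by their sum lowers $\beta$ by $\frac12\sum r_i(\mu_i-\bar\mu)^2$, so $(*)$ gives (1).

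In (2), a local frame of $\cV$ identifies $\widetilde\cV$ with a sum $\bigoplus\cO(\mu_i\Gamma)$, and then $\ell_\Delta=\frac12\sum(\mu_i-\bar\mu)^2$. For a character of $G_\Delta$, the exponent $\mu$ is half the number of the two transpositions which act by $-1$. For the two dimensional representation of $S_3$, write the cover locally as $z^3+\epsilon^2z=x$, with coordinate $x/\epsilon^3$ on the bubble. The trace free parts of $z$ and $z^2$ form a frame, with exponents $1/3$ and $2/3$.
\end{proof}

\subsection{Effective classes.}
Suppose that $\cG$ is balanced, but not perfectly balanced, on the generic fiber of $\pi$. Let $\cG^+$ be the saturated subsheaf spanned there by the summands of larger degree, and put $\cG^-=(\cG/\cG^+)^{\vee\vee}$. Call a binary form of degree $k$ {\sl semistable} if it is nonzero and has no root of multiplicity greater than $k/2$.

\begin{lem}\label{lem:eff}
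\begin{enumerate}
\item If $\cG$ is generically perfectly balanced, then $\beta(\cG)\succeq0$.
\item If $\cG$ is as above, then $\beta(\cG)+\rk\cG^+\cdot(\nu(\cG^+)-\nu(\cG))\succeq\beta(\cG^+)+\beta(\cG^-)\succeq0$.
\item If a line bundle $\cL$ on $Y$ has a section which is semistable on the generic fiber, then $\nu(\cL)\succeq0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $2r\beta(\cG)$ is the class of the torsion sheaf $R^1\pi_*((\End\cG)(-1))$. Part (2) follows from (1) and the additivity of $ch_2$. In (3), some $SL_2$-invariant of positive degree is nonzero on the form, and it is a section of a positive multiple of $\nu(\cL)$.
\end{proof}

\subsection{A criterion in degrees four, five and six.}
Let $V$ be the standard representation of $S_d$. Let $W$ be the irreducible representation with partition $(2,2)$, $(3,2)$, $(3,3)$ for $d=4,5,6$. Proposition \ref{prop:beta} gives:
\[
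\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
&(r,p,p',p'')&q&\ell_\sfN,\ \ell_\sfT,\ \ell_\sfD\\\hline
V&(d-1,1,0,1)&\frac{d-2}{8(d-1)}&\frac12-\frac1{2d-2},\ \frac5{18}-\frac1{2d-2},\ \frac14-\frac1{2d-2}\\
W,\ d=4&(2,1,1,1)&\frac1{16}&\frac14,\ \frac1{36},\ \frac14\\
W,\ d=5,6&(5,2,1,2)&\frac3{20}&\frac35,\ \frac7{45},\ \frac7{20}
\end{array}
\]
Put $u_4=8$ and $u_5=u_6=7$, and define
\begin{equation}\label{eq:X}
\sfX_s=\eta h+(u_d-s)\beta(\cV)+\beta(\cW),\qquad\eta=\frac{sg-\delta_{d,g}}{2d-2}.
\end{equation}
By the table and \eqref{eq:hodge}, {\sl the classes $\sfX_s$ and $s\lambda-\delta$ have the same coefficients on $\sfN$, $\sfT$ and $\sfD$.}

\begin{prop}\label{prop:criterion}
Let $s$ be the value claimed in Theorem \ref{thm:45} or \ref{thm:6}, and put $c=(u_d-s)q_V+q_W$. Suppose $X\succeq0$ is a combination of boundary divisors which agrees with $\sfX_s$ on $\sfN,\sfT,\sfD$ and has higher coefficients at most $\eta h_j+c\psi_j$. Then $s(\Hdg)\le s$. In particular, this holds if $\sfX_s\succeq0$.
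\end{prop}

\begin{proof}
Put $\kappa=s/8-c$. We have $\eta\ge0$, and we claim that
\[
\kappa-\frac\eta2\ge\frac12+\frac7{4n}.
\]
For $d=4$ we have $\kappa=\frac58+\frac5{24}(s-\frac{13}2)\ge\frac58+\frac{25}{16g}$ and $\eta\le\frac18$. For $d=5$ we have $\kappa\ge\frac{11}{20}$ and $\eta\le\frac3{50}$, and $n$ is large. For $d=6$, write $s=6+\eps$. Then $\kappa=\frac12+\frac9{40}\eps$, $\eta=\rho\eps/60\le\eps/10$ and $\eps\ge10/n$. The claim follows in each case.

The function $\Phi(j)=\kappa\psi_j-\eta h_j$ is concave and vanishes at $0$. The claim gives
\[
\Phi(4)=4\kappa-\frac{12\kappa+6\eta}{2n-1}\ge2,\qquad
\Phi(n)\ge\kappa\Big(\frac n2+\frac14\Big)-\frac{\eta n}4\ge\frac n4+1.
\]
Hence $\Phi(3)\ge3/2$, and $\Phi(j)\ge j/4+1$ for $4\le j\le n$. Apply Lemmas \ref{lem:push} and \ref{lem:boundary}. The last assertion holds because $s\le u_d$ and $\ell_\Delta\ge0$.
\end{proof}

\subsection{Producing sweeping families.}
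Let $\cU$ be the stack of degree $d$ finite flat covers $\alpha\colon C\to\P^1$ of a fixed line such that $C$ is reduced of arithmetic genus $g$, has planar singularities, and satisfies $h^0(\alpha^*\cO(1))=2$.

\begin{lem}\label{lem:free}
A general member of a dominant family of maps $\P^1\to\cU$ deforms to a sweeping family of stable curves which meets the boundary only at general points of $\sfN$, $\sfT$ and $\sfD$.
\end{lem}

\begin{proof}
The deformations of $\alpha$ are the product of the deformations of its germs at the non-\'etale points, and a function on a curve germ extends to any deformation of the germ. So $\cU$ is smooth over the product of the deformation spaces of the singularities of $C$. Thus $\cU$ is smooth, and outside codimension two $C$ has at most one node and $\alpha$ has at least $b-1$ distinct branch points. Such a node is nonseparating: otherwise $\alpha^*\cO(1)$ would have a third section, supported on one component. A general member of a dominant family of rational curves is free, so it deforms away from any subset of codimension two \cite[II.3]{Kol}.
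\end{proof}

\section{Degrees four and five.}\label{sec:45}

\subsection{The structure theorem.}
The bundle $\cE=\cV^\vee$ is the Tschirnhausen bundle, and $\cF=\cW^\vee$ is the bundle of quadrics (compare \cite{CVZ}). Indeed, the projection $\Sym^2V\to W$ embeds $\cW^\vee$ in the bundle of quadrics, and both have the same rank and degree $(d-3)n$. Put $\cT=\cT_1\otimes\cT_2$, where
\[
(\cT_1,\cT_2)=(\Sym^2\cE,\ \cF^\vee)\ \text{ if }d=4,\qquad
(\cT_1,\cT_2)=(\cE\otimes\det\cE^\vee,\ \textstyle\bigwedge^2\cF)\ \text{ if }d=5.
\]
We use two facts from \cite{CE,Cas}. A Gorenstein cover is defined by a section of $\cT$. Conversely, on a smooth projective curve or surface, if $\det\cF=(\det\cE)^{d-3}$ and $\cT$ is globally generated, then a general section defines a smooth finite cover with these bundles. A general cover of $\P^1$ has $\cE$ and $\cF$ balanced \cite{Pat}, and so it is given by a general section of $\cT$. The summands of $\cT$ then have nonnegative degree for $d=4$, $g\ge6$. For $d=5$ their degrees tend to infinity with $g$.

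Let $\cT_i\to\cQ_i$ be the map which on the generic fiber is the projection to the summands of least degree. If the relevant bundle is perfectly balanced, $\cQ_i=\cT_i$. Otherwise $\cQ_1$ is $\Sym^2\cE^-$ or $\cE^-\otimes\det\cE^\vee$, and $\cQ_2$ is $(\cF^+)^\vee$ or $\bigwedge^2\cF^-$. The exception is $d=5$ with $\rk\cF^-=1$, where $\cQ_2=\cF^+\otimes\cF^-$. Put
\[
w=\nu(\cT),\qquad x_i=\nu(\cT_i)-\nu(\cQ_i).
\]
Then $w=h/12$ for $d=4$ and $w=h/40$ for $d=5$. Set $k_i=2a_i$ and $k_i=5a_i$ in these two cases. The effective classes of Lemma \ref{lem:eff}(1) and (2) are
\[
\beta_1=\beta(\cE)+k_1x_1\succeq0,\qquad\beta_2=\beta(\cF)+k_2x_2\succeq0.
\]
This is where the numbers $a_i$ come from. Let $s$ be the value in Theorem \ref{thm:45}, and put $\theta_1=(u_d-s)k_1$ and $\theta_2=k_2$. The definition of $s$ says that $\eta h=\max(\theta_1,\theta_2)w$. Therefore
\begin{equation}\label{eq:X45}
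\sfX_s=\max(\theta_1,\theta_2)\,w-\theta_1x_1-\theta_2x_2+(u_d-s)\beta_1+\beta_2 .
\end{equation}

\subsection{Constructing the families.}
We follow the construction of trigonal families of odd genus in \cite{DP13}. On $\P^1\times\P^1$ take $\cE=\cE^+\oplus\cE^-$ and $\cF=\cF^+\oplus\cF^-$, each piece a sum of copies of one line bundle, with the generic splitting types on the fibers of $\pi$. Choose the degrees in the other direction so that $\det\cF=(\det\cE)^{d-3}$ and $w>0$. Arrange that $x_i=w$ for one index with $\theta_i$ maximal, and $x_i=0$ for the other. (If both bundles are perfectly balanced, then $x_1=x_2=0$.) The right side of \eqref{eq:X45} is then zero.

Now $\cT$ is a sum of line bundles of nonnegative bidegree, so a general section defines a smooth finite cover of $\P^1\times\P^1$. Restriction of sections to any fiber of $\pi$ is surjective, so these families dominate Hurwitz space.

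The members are reduced. Indeed, the sections on a fiber whose discriminant vanishes at a given point form an irreducible hypersurface, and this hypersurface moves with the point. So the sections with identically zero discriminant have codimension at least two. The members lie in $\cU$, because the summands of $\cE$ have fiber degree at least two. Lemma \ref{lem:free} gives a sweeping family on which $s\lambda-\delta=\sfX_s=0$.

It remains to prove $\sfX_s\succeq0$. Theorem \ref{thm:45} will then follow from Proposition \ref{prop:criterion}.

\subsection{Wronskians.}
Let $\cQ$ be a bundle on $Y$ with a section. Choose $N$ so that, on the generic fiber, $\cQ^\vee(N)$ has no $H^1$ and has $R>0$ sections. Pairing with the given section produces $R$ binary forms of degree $N$. We claim that if their Wronskian is semistable, then
\begin{equation}\label{eq:wr}
\nu(\cQ)+\beta(\cQ)/R\succeq0.
\end{equation}
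Normalize $\cO(1)$ to have class $\sigma$. Lemma \ref{lem:eff}(3) gives $-c_1(\pi_*\cQ^\vee(N))\succeq0$. The sheaf $R^1\pi_*\cQ^\vee(N)$ is torsion, and Riemann--Roch gives $-c_1(R\pi_*\cQ^\vee(N))=R\nu(\cQ)+\beta(\cQ)$. This proves the claim.

\subsection{Degree four.}
A general section of a globally generated bundle on $\P^1$ is transverse to any given reduced hypersurface in its total space. So the following covariants have simple roots on the generic fiber.
\[
\begin{array}{l|l|c|c}
\text{genus}&\text{covariant}&\text{fiber degree}&\nu\\\hline
g\text{ even}&\text{determinant of }\cF^+\to\Sym^2\cE&g/2&3(w-x_2)\\
g\equiv1\bmod3&\text{resultant of }\cF\to\Sym^2\cE^-&2(g-1)/3&4(w-x_1)\\
g\equiv4\bmod6&\text{discriminant of }\cF^+\to\Sym^2\cE^-&(g-4)/3&2(w-x_1-x_2)\\
g\equiv2\bmod6&\text{the map }\cF^+\to\Sym^2\cE^-&(g-8)/6&w-x_1-x_2
\end{array}
\]
By Lemma \ref{lem:eff}(3), each class in the last column is effective unless the fiber degree is one. That happens only in the last row, for $g=14$. When $g\equiv2\bmod3$ we have $\theta_1\le3/4$, which is less than $\theta_2=1$ if $g$ is even. So for $g\not\equiv5\bmod6$ and $g\ne14$, the class $\max(\theta_1,\theta_2)w-\theta_1x_1-\theta_2x_2$ is a nonnegative combination of the effective classes in the table.

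For $g=14$, multiply the determinant by the seventh power of the linear form in the last row. The two have no common root, so the product is semistable and $w-\frac7{10}x_1-x_2\succeq0$. Since $\theta_1=13/28<7/10$, this and $w-x_2\succeq0$ suffice.

For $g\equiv5\bmod6$, the section of $\cQ_1\otimes\cF^\vee$ is a pair of general forms of degree $(g-5)/6\ge1$. Their Wronskian has even degree and simple roots. So \eqref{eq:wr} gives $w-x_1+\beta_2/2\succeq0$, which suffices because $\theta_1\le3/4$.

\subsection{Degree five.}
Let $\cQ$ be one of $\cQ_1\otimes\cQ_2$, $\cQ_1\otimes\cT_2$ and $\cT_1\otimes\cQ_2$. Fix a large constant $K$, and let $N$ exceed the least fiber degree of a summand of $\cQ$ by $K$. Then $R$ is of order $K$, independently of $g$.

A nonzero section of $\cQ^\vee(N)$ on $\P^1$ vanishes to order at most $K$ at any point. For large $g$, asking its pairing with a section of $\cQ$ to vanish to order $K+R+1$ at that point imposes at least $R+1$ conditions on the latter. The point and the section of $\cQ^\vee(N)$, up to scale, depend on $R$ parameters. For a general cover, therefore, the $R$ forms are independent and their span has bounded vanishing orders everywhere. The Wronskian has roots of bounded multiplicity, and its degree tends to infinity with $g$. So \eqref{eq:wr} applies.

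The class $\beta(\cQ)$ is a combination, with bounded nonnegative coefficients, of $\beta(\cE)=\beta_1-k_1x_1$, $\beta(\cF)=\beta_2-k_2x_2$, $\beta(\cE^-)\preceq\beta_1$ and $\beta(\cF^\pm)\preceq\beta_2$. Hence there are numbers $0\le\eps_1,\eps_2\le\eps=O(1/K)$ such that each of
\[
w-x_1-x_2,\qquad w-x_1-\eps_2x_2,\qquad w-\eps_1x_1-x_2
\]
becomes effective on adding $\eps(\beta_1+\beta_2)$. If $\theta_i=0$ then $x_i=0$. The nonzero $\theta_i$, and also $u_5-s$, tend to positive limits along each residue class of $g$. For $K$ large, \eqref{eq:X45} is therefore a nonnegative combination of these three effective classes and $\beta_1,\beta_2$. This completes the proof of Theorem \ref{thm:45}.\qed

\section{Hexagonal curves on genus one fibrations.}\label{sec:fibrations}

Pencils on genus one fibrations appear for pentagonal curves in \cite{Pat}, and \cite{DP18} proposes using such fibrations in higher degree. In this section and the next, $d=6$.

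\subsection{The surfaces.}
A {\sl fibration of height $m$} is a smooth projective surface $\varphi\colon\cS\to\P^1$ with $\chi(\cO_\cS)=m$ whose fibers are integral of arithmetic genus one. Its canonical class is $(m-2)f$, where $f$ is a fiber. Its Jacobian has a Weierstrass equation with coefficients of degrees $4m$ and $6m$. Up to scaling, such equations depend on $10m+1$ parameters.

Let $L$ be a big line bundle of fiber degree six such that $U=\varphi_*L$ is globally generated of degree $\rho$. By Bertini's theorem, a general $C\in|L|$ is a connected, simply branched cover of $\P^1$, unramified over the singular values of $\varphi$. Riemann--Roch and adjunction give
\begin{equation}\label{eq:num}
L^2=4m+2\rho,\qquad n=5m+\rho,\qquad\cV^\vee\cong(U/\cO)(m).
\end{equation}
The last formula holds for every member of $|L|$ which contains no fiber. A general pencil in $|L|$ has $\lambda=g-1+m$ and $\delta=12m+L^2+4(g-1)=6\lambda+12$. Its slope is
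\begin{equation}\label{eq:slope6}
6+\frac{12}{g-1+m}=6+\frac{60}{6g-\rho}.
\end{equation}

\begin{prop}\label{prop:exist}
Let $m\ge2$ and $\rho\in\{0,6\}$, or $m\ge3$ and $\rho\in\{2,3,4\}$. There is an irreducible family of pairs $(\cS,L)$ as above whose base is \'etale over the space of Weierstrass equations, and whose very general member has $\Pic\cS=\Z L\oplus\Z f$.
\end{prop}

\begin{proof}
The case $\rho=6$ follows from $\rho=0$ on replacing $L$ by $L+f$. For the other cases we glue two kinds of blocks.

The first is a K3 surface with Picard lattice $\Z L\oplus\Z f$, where $L^2=8$, $L\cdot f=6$ and $f^2=0$. All squares in this lattice are divisible by four, so there are no $(-2)$-curves. After a change of sign, $|f|$ is a fibration of height two. Since $(L-f)^2=-4$, the bundle $L-f$ has no cohomology, and $U=\cO^6$.

The second is the rational surface given by a general pencil of plane cubics, with line class $H$ and exceptional curves $E_i$. Put $N_k=3H-E_1-\dots-E_k$, and let $L$ be one of
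\[
2H,\qquad N_5+(H-E_1),\qquad N_6+H,\qquad N_7+(H-E_1)+(H-E_2).
\]
These are nef, of fiber degree six, with squares $4,8,10,12$. Kawamata--Viehweg vanishing gives $H^1(L-f)=0$. So $U$ is globally generated, of degree $0,2,3,4$ respectively.

Attach $m-2$ rational blocks to the K3 block along distinct smooth fibers, choosing them so that the degrees of $U$ add up to $\rho$. Any two degree six line bundles on a genus one curve differ by a translation, so the bundles $L$ can be glued. We obtain a family over a tree of lines.

\'Etale locally on the base, this family is a Weierstrass model polarized by six times the origin. It is therefore the twist of its Weierstrass model by a torsor under $J[6]$, the six-torsion of the Jacobian. The Weierstrass coefficients are sections of line bundles without $H^1$, so they deform freely over a smoothing of the tree. As $J[6]$ is \'etale, proper base change extends the torsor over an \'etale neighbourhood in this deformation space. The polarization extends to a line bundle after shrinking, since proper curves over strictly henselian rings have trivial Brauer group. Global generation of $U$ is an open condition. This gives the family.

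For $m\ge2$ a very general Weierstrass equation has trivial Mordell--Weil group (\cite{Cox} for $m\ge3$, the Torelli theorem for $m=2$). The Picard group of the generic fiber of $\cS$ is then cyclic. The square roots of $L$ on the smooth fibers form a finite \'etale cover of the base. Its monodromy has no fixed point on the K3 block, and hence none on a nearby smoothing. The same holds for cube roots. So $L$ is a generator.
\end{proof}

\subsection{The Segre cubic and the Igusa quartic.}
We recall some classical invariant theory; see \cite[\S9.4]{Dol}. The multilinear invariants of six points of $\P^1$ are spanned by the bracket products $(12)(34)(56)$ and their permutations. They define a point in the projective space of lines in $W$, provided that no four of the points coincide. These points fill out the Segre cubic, whose equation transforms by the sign character. The only planes on the cubic are the fifteen on which two points coincide.

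Likewise, the products $[123][456]$ attach to six points of $\P^2$ a line in $W'=W\otimes\mathrm{sgn}$, provided that no three coincide and no five are collinear. This line lies on the Igusa quartic exactly when the six points lie on a conic. In the model $W'=\{\sum x_i=0\}$, a transposition $\tau$ permutes the coordinates as a triple transposition, and the quartic is $(\sum x_i^2)^2-4\sum x_i^4$. It is invariant and vanishes on the fixed space of $\tau$.

For a simply branched cover, or on $Y$, we obtain
\[
\cW'=\cW^\vee\otimes\det\cV,\qquad\Sym^3\cW\to\det\cV,\qquad\Sym^4\cW'\to(\det\cV)^2.
\]
We call the last two maps the {\sl Segre form} and the {\sl Igusa form}.

Let $\cS_k$ be the fibration compactifying $\Pic^k(\cS/\P^1)$. It has the same Jacobian as $\cS$. The next proposition is a relative version of the birational map from $\mathcal M_{1,6}$ to the Grassmannian $G(2,5)$; compare \cite{LP}.

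\begin{prop}\label{prop:AA}
Let $C\in|L|$ be general. There are subbundles $A\subset\cW$ and $A'\subset\cW'$ of ranks $3$ and $2$, each the annihilator of the other, with the following properties.
\begin{enumerate}
\item At every point of the Galois closure, the evaluation map from the fiber of $A$ to $W$ is injective.
\item $\deg A=\deg A'=-n-m$.
\item The Segre form on $A$ is the equation of a plane cubic model of $\cS_2$. The Igusa form on $A'$ is the branch equation of a double cover model of $\cS_3$.
\item The cover $C\to\P^1$ and the subbundle $A$ determine $(\cS,C)$.
\end{enumerate}
\end{prop}

\begin{proof}
Over the Galois closure $\widetilde C$, the curve $C$ splits into sections $P_1,\dots,P_6$. A line bundle $\cL$ of degree two on a fiber maps the $P_i$ to $\P^1$. The bracket products are sections of the pullback of the line bundle $\cN=\Nm_C(\cL)\otimes\det H^0(\cL)^{-3}$. This bundle is independent of the local choice of Poincar\'e bundle, and it extends over the finitely many singular points of fibers of $\cS_2$. By equivariance we get a map $A=(\varphi_*\cN)^\vee\to\cW$.

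The bracket $(ij)$ vanishes simply along the section $Q_{ij}=\cO(P_i+P_j)$ and along the fibers where $P_i=P_j$. So $\cN$ has fiber degree three. On a given fiber at most one pair of points coincides, say $P_1$ and $P_2$. The products therefore have no common zero, while $(13)(24)(56)$ and $(13)(25)(46)$ are independent and both vanish at $Q_{13}$. Hence the products span the sections of $\cN$ on that fiber. This proves (1), and shows that $A$ is a subbundle.

In the same way, the products $[123][456]$ are sections of a line bundle $\cN'$ of fiber degree two on $\cS_3$, with no common zero. They give a subbundle $A'=(\varphi_*\cN')^\vee$ of $\cW'$. For vectors $x_i\in\C^2$ and $y_i\in\C^3$, the $6\times6$ determinant $\det(x_i\otimes y_i)$ is a nonzero multilinear invariant which is alternating in $i$. So it is the pairing $W\otimes W'\to\mathrm{sgn}$. In our situation it vanishes, because a line bundle of degree five on a fiber has only five sections. Thus $A$ and $A'$ annihilate each other.

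For (2) we compute over $\widetilde C$. Every section has square $-m$, and $P_i\cdot P_j=\iota$ for $i\ne j$, where $\iota=n/15$. Identify $\cS_2$ with $\cS$ using one of the sections. Then $Q_{12}-Q_{34}$ is equivalent to $P_1+P_2-P_3-P_4$ modulo fibers. Squaring gives $Q_{12}\cdot Q_{34}=m+2\iota$. Adding one section at a time filters $\varphi_*\cO(Q_{12}+Q_{34}+Q_{56})$ by line bundles of degrees $0$, $2\iota$ and $m+4\iota$. The vertical part of the divisor of $(12)(34)(56)$ contributes a further $9\iota$. So $\deg\varphi_*\cN=m+15\iota=m+n$. The degree of $A'$ follows from $\deg\cW=-2n$.

By (2) and adjunction, the cubic equation of $\cS_2$ is a map $\Sym^3A\to\cO(-n)$. The Segre form vanishes on $\cS_2$. It is nonzero on $A$, since a general $\cL$ sends the $P_i$ to distinct points. Having the same target, the two forms agree up to a constant. Similarly, the branch equation of $\cS_3$ is a map $\Sym^4A'\to\cO(-2n)$. The covering involution is $\cL\mapsto L\otimes\cL^{-1}$, and its fixed points are those $\cL$ for which the $P_i$ lie on a conic. This proves (3).

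Finally, $A$ recovers the generic fiber of $\cS_2$ by (3). It also recovers $Q_{ij}$, as the common zero of the three products containing $(ij)$. These points determine the differences $P_i-P_j$, and so determine the pointed generic fiber of $\cS$. This proves (4).
\end{proof}

\begin{prop}\label{prop:dominant}
For a very general member of the family in Proposition \ref{prop:exist}, the bundles $A$, $A'$ and $\cW$ are balanced, and the Segre and Igusa forms are general forms on $A$ and $A'$. The curves $C$ dominate Hurwitz space.
\end{prop}

\begin{proof}
By the description of $\Pic\cS$ and Tsen's theorem, neither $\cS_2$ nor $\cS_3$ has a section. So neither form vanishes on a summand of largest degree. Consequently all summands of $\Sym^3A^\vee(-n)$ and $\Sym^4A'^\vee(-2n)$ have nonnegative degree, and these bundles have $10m+10$ and $10m+5$ sections. The groups $\Aut A$ and $\Aut A'$ act with finite stabilizers on generically nonsingular forms. The orbits thus depend on
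\[
10m+1-h^1(\End A)\qquad\text{and}\qquad10m+1-h^1(\End A')
\]
parameters. Each orbit determines the Jacobian, which is very general in a family of dimension $10m+1$. Hence $A$ and $A'$ are balanced, and the forms avoid any prescribed proper closed invariant subset.

After a twist by $\cO(2m)$, the splitting types are as follows.
\[
\begin{array}{c|ccccc}
\rho&0&2&3&4&6\\\hline
A&(0,0,0)&(0,-1,-1)&(-1,-1,-1)&(-1,-1,-2)&(-2,-2,-2)\\
\cW/A&(0,0)&(-1,-1)&(-1,-2)&(-2,-2)&(-3,-3)
\end{array}
\]
So the extension splits, $\cW$ is balanced, and $\dim\Hom(A,\cW/A)=6-\rho$. By Proposition \ref{prop:AA}(4), the pairs $(\cS,C)$ with a given cover $C$ depend on at most $6-\rho$ parameters. All pairs depend on $(10m+1)+(5+\rho)$ parameters. We therefore obtain a family of covers of the fixed line of dimension at least $10m+2\rho=b$.
\end{proof}

\begin{cor}\label{cor:lower}
For all $g\ge10$ there is a sweeping family of slope $6+60/(6g-\rho)$.
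\end{cor}

\begin{proof}
Take $m=(n-\rho)/5$. No member of a general pencil in $|L|$ contains a fiber, so all members are integral when $\Pic\cS=\Z L\oplus\Z f$. They lie in $\cU$ by \eqref{eq:num}. Apply Proposition \ref{prop:dominant}, Lemma \ref{lem:free} and \eqref{eq:slope6}.
\end{proof}

\begin{cor}\label{cor:segre}
For $g\ge10$ and $g\ne12$ we have $\beta(\cW)+\frac\rho{60}h\succeq0$.
\end{cor}

\begin{proof}
For $\rho=0$ this is Lemma \ref{lem:eff}(1). For $\rho=2,4,6$, the bundle $\cW^+$ has rank $\rho/2$ and lies in $A$ on a general fiber. The Segre form restricts to a general cubic form on it. Take its discriminant, or the form itself when the rank is one. This has simple roots, and its degree is $m-2$, $4(m-1)$ or $12m$. The degree equals one only for $g=12$. Lemma \ref{lem:eff}(3) gives $-3\nu(\cW^+)-h/2\succeq0$. As $\nu(\cW)=-h/5$, we get $\nu(\cW^+)-\nu(\cW)\preceq h/30$, and Lemma \ref{lem:eff}(2) finishes the proof.

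For $\rho=3$, the Igusa form restricts to a general form of degree $2m-2$ on the line bundle $\cW'^+$. Hence $-4\nu(\cW'^+)-h\succeq0$. As $\nu(\cW')=-3h/10$ and $\beta(\cW')=\beta(\cW)$, the same argument gives $\beta(\cW)+h/20\succeq0$.
\end{proof}

\section{Degree six covers and $E_8$.}\label{sec:E8}

We still need an effective divisor of class $\beta(\cV)+\beta(\cW)$, up to the higher boundary. Unless $5\mid n$, neither bundle is perfectly balanced. We combine the two into an $E_8$-bundle and then deform it.

\subsection{A family of weightings.}
The group $E_8$ contains $(SL(V)\times SL(W))/\mu_5$, where $\mu_5=\{(\zeta,\zeta^2)\}$. This subgroup is the quotient of
\[
G=\{(x,x')\in GL(V)\times GL(W):\det x'=(\det x)^2\}
\]
by the scalars $(z,z^2)$. It gives a $\Z/5$-grading of $\mathfrak e_8$ with
\[
\fg_0=\mathfrak{sl}(V)\oplus\mathfrak{sl}(W),\qquad
\fg_1=V\otimes{\textstyle\bigwedge^2}W\otimes\det V^\vee,\qquad
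\fg_2={\textstyle\bigwedge^2}V\otimes W^\vee,\qquad\fg_{-i}=\fg_i^\vee.
\]
The image of $S_6$ and the standard cocharacters $\gamma_\tau$ lie in $G$. On $\mathfrak e_8$, the nonzero weights of $\gamma_\tau$ are $\pm1$, each $56$ times, and $\pm2$, each once. The weight two space is the line
\[
V_\tau^-\otimes{\textstyle\bigwedge^2}W_\tau^-\otimes\det V^\vee\subset\fg_1 .
\]
The centralizer $S_2\times S_4$ of $\tau$ acts trivially on this line. Indeed, $S_4$ acts trivially on $V_\tau^-$, and it acts on $W_\tau^-$ by the representation $(2,2)$, whose determinant is the sign. We may therefore choose generators $e_\tau$ of these fifteen lines which are permuted by $S_6$. For $t\in\C$ put
\[
\gamma_\tau^t=\exp(te_\tau)\,\gamma_\tau\,\exp(-te_\tau).
\]
This is a weighting of the representation $\mathfrak e_8$, with $q=15$. Let $\cG_t$ be the associated bundle. On the target of a simply branched cover, $\cG_t$ is the adjoint bundle of an $E_8$-bundle. It is obtained from $\cG_0$ by regluing with $\exp(te_\tau)$ around each branch point.

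\begin{lem}\label{lem:local}
For every $t$, the classes $\frac1{60}\beta(\cG_t)$ and $\beta(\cV)+\beta(\cW)$ have the same coefficients on $\sfN$, $\sfT$ and $\sfD$.
\end{lem}

\begin{proof}
The bundle $\cG_0$ is associated to the $G$-bundle $(\cV,\cW)$. The grading gives $\beta(\cG_0)=60(\beta(\cV)+\beta(\cW))$, and the same identity holds for the local terms. By Proposition \ref{prop:beta}, it suffices to conjugate the $\gamma_\tau$ with $\tau\in G_\Delta$ to the $\gamma_\tau^t$ by a single element centralizing $G_\Delta$.

Let $\xi$ be the sum of the $e_\tau$ over the transpositions in $G_\Delta$. It is $G_\Delta$-invariant, so it has only even weights for each such $\gamma_\tau$. Thus $\xi=ce_\tau+\xi_\tau$, with $\xi_\tau\in\fg_1$ of weight zero. The vectors $e_\tau$ and $\xi_\tau$ commute, because $\fg_2$ has no vector of weight two. If $c$ is nonzero and independent of $\tau$, then $\exp(t\xi/c)$ is the required element.

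For $\sfN$ and $\sfD$ we have $c=1$, since $V_{\tau'}^-\subset V_\tau^+$ when $\tau$ and $\tau'$ are disjoint. For $\sfT$, an invariant Hermitian metric gives $3c|e_\tau|^2=|\xi|^2$. Suppose $\xi=0$. The three lines $V_\tau^-$ are distinct, so the three lines $\bigwedge^2W_\tau^-$ must coincide. Then $W$ contains the sign representation of $S_3$, which is false.
\end{proof}

\subsection{Generic triviality.}

\begin{lem}\label{lem:genusone}
For a general cover of genus one and general $t$, the bundle $\cG_t$ is trivial.
\end{lem}

\begin{proof}
Let $X$ be a genus one curve with a line bundle $L_X$ of degree six. The cover is given by a general line in $|L_X|=\P^5$. Apply Proposition \ref{prop:AA} to $\cS=X\times\P^1$, where $m=0$ and $\rho=6$. Line bundles on $X\times\P^1$ are exterior products, so $A$ and $A'$ are perfectly balanced. Hence
\[
\cV=\cO(-1)^4\oplus\cO(-2),\qquad\cW=\cO(-2)^3\oplus\cO(-3)^2.
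\]
The degrees of the summands of $\cG_0$ are thus the negatives of the weights of $\gamma_\tau$, and $h^1(\cG_0)=1$. We will show that the Kodaira--Spencer class of our family of $E_8$-bundles at $t=0$ is nonzero. The family is then versal. The lemma follows, because the trivial bundle is open and dense in the stack of $E_8$-bundles on $\P^1$.

The Kodaira--Spencer class is represented by the sections $e_\tau$ of $\cV\otimes\bigwedge^2\cW\otimes\det\cV^\vee$ on punctured discs around the twelve branch points. To evaluate it, let $\P^\circ\subset|L_X|$ be the set of divisors with at least five distinct points. Its complement has codimension two. The bundles $\cV$, $\cW$ and $A$ are defined over $\P^\circ$ by the same constructions, using the Galois cover
\[
\mathcal X=\{(P_1,\dots,P_6)\in X^6:\textstyle\sum P_i\in|L_X|\}.
\]
The holomorphic one-forms on $\mathcal X$ form the representation $V$, so $\cV=\Omega^1_{\P^\circ}$. The line bundle $\det(\cW/A)\otimes\det\cV^\vee$ has degree zero on lines, and so is trivial. We obtain a map
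\[
\cV\otimes{\textstyle\bigwedge^2}\cW\otimes\det\cV^\vee\longrightarrow\Omega^1_{\P^\circ}.
\]

Let $x=y^2$ be a local equation of the branch divisor $B^\circ\subset\P^\circ$. Along $B^\circ$, the line $yV_\tau^-$ is spanned by $dx$. By Proposition \ref{prop:AA}(1), $yW_\tau^-$ maps isomorphically to $\cW/A$. So $e_\tau$ maps to a logarithmic form whose residue is a unit $c$ on $B^\circ$.

We claim that $c$ is constant. Pull it back to $\{P_1=P_2\}\subset\mathcal X$, which is isomorphic to $X^4$. By symmetry its divisor is
\[
a\sum_{i\ge3}\{P_1=P_i\}+a'\sum_{3\le i<i'}\{P_i=P_{i'}\}.
\]
A general orbit of the translations $(-2z,-2z,z,z,z,z)$ meets the first sum and misses the second. So $a=0$, and then $a'=0$.

The image of the Kodaira--Spencer class in $H^1(\Omega^1_{\P^1})$ is the sum of the residues, which is $12c\ne0$.
\end{proof}

\begin{prop}\label{prop:trivial}
If $n$ lies in the semigroup generated by $6$, $10$ and $15$, then $\cG_t$ is trivial for a general cover and general $t$.
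\end{prop}

\begin{proof}
The case $n=6$ is Lemma \ref{lem:genusone}. For $n=10$ and $n=15$, take $\rho=0$ and $m=2,3$ in Proposition \ref{prop:dominant}. Then $\cW$ is perfectly balanced, and so is $\cV$, by \eqref{eq:num}. Thus $\cG_0$ is trivial, and so is $\cG_t$ for general $t$.

We now use the gluing argument applied to syzygy bundles in \cite{Pat,BP}. Glue two covers along unramified fibers. The result is an admissible cover whose invariant $n$ is the sum of the two. The bundle $\cG_t$ is defined on the target of a smoothing, where near the node it is the flat bundle. If it is trivial on both components, it is trivial on their union, and hence on nearby fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:6}]
The lower bound is Corollary \ref{cor:lower}. The semigroup contains every $n\ge15$ except $17,19,23,29$, which correspond to the four excluded genera. For all other $g\ge10$, Lemma \ref{lem:eff}(1) gives $\beta(\cG_t)\succeq0$ for general $t$. Put $\eps=60/(6g-\rho)\le1$ and $s=6+\eps$. By Corollary \ref{cor:segre},
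\[
X=\frac{1-\eps}{60}\,\beta(\cG_t)+\eps\Big(\beta(\cW)+\frac\rho{60}h\Big)\succeq0.
\]
By Lemma \ref{lem:local}, $X$ agrees with $\sfX_s$ on $\sfN,\sfT,\sfD$. Since $15/60=q_V+q_W$, Proposition \ref{prop:beta} bounds its higher coefficients as required in Proposition \ref{prop:criterion}.
\end{proof}

\begin{rmk}
The numbers $b=12,20,30$ are the degrees of the icosahedral invariants. The family $\gamma_\tau^t$ was suggested by Borovik's subgroup $A_5\times S_6$ of $E_8$ \cite{Bor}, which the proof does not use.
\end{rmk}

\section{High degree.}\label{sec:high}

\subsection{Setup.}
Assume $b\ge4d$. From now on $\sfN$ denotes the sum of the divisors $\Delta$ of that type, and
\[
\Theta=\sum j\min(1,j/d)\,\Delta.
\]
We use Hassett's model of the target with weights $1/d$, in which only the bubbles with $j\le d$ are contracted. On it, with $B$ the branch divisor and $\omega$ the relative dualizing class, $\sfH=\omega+B/d$ is nef \cite{Has}. Its fiber degree is $v=b/d-2$. Its pullback to $\cP$ is the corresponding class there minus $\sum_{j\le d}(1-j/d)\Gamma$. Since $\omega^2$ on $\cP$ pushes forward to $-\sum\Delta$, and $\psi_j\le j$, we obtain
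\begin{equation}\label{eq:hassett}
\pi_*(B\cdot\sfH)\preceq\Theta,\qquad\pi_*\sfH^2\preceq\frac2d\Theta,\qquad\psi\preceq d\,\Theta.
\end{equation}

\subsection{An approximate Bogomolov inequality.}
Let $V$ now be any irreducible representation of $S_d$, of dimension $r$. Landesman and Litt \cite[Example 1.3.7]{LL} prove that, for a general cover, the distinct degrees of the summands of $\cV$ are consecutive integers.

\begin{prop}\label{prop:approx}
The class $\mathsf Y=q\psi-\sum_{j\le d}\ell_\Delta\Delta+\frac{r^2}v\Theta$ is pseudoeffective.
\end{prop}

\begin{proof}
Work on a resolution of $\widetilde\cC$. Let $\widehat\cV\subset V\otimes\cO$ be the pullback of $\cV$ near the bubbles with $j\le d$, and $\widetilde\cV$ elsewhere. Then $c_1(\widehat\cV)=-\frac p2B$ and $\beta(\widehat\cV)=q\psi-\sum_{j\le d}\ell_\Delta\Delta$.

Let $\cF_1\subset\dots\subset\cF_k=\widehat\cV$ be the saturation of the Harder--Narasimhan filtration on the generic fiber. Let $r_i$ be the rank of the $i$th graded piece, let $\xi_i$ be its normalized first Chern class $c_1/r_i$ minus $c_1(\widehat\cV)/r$, and let $\mu_i$ be the fiber degree of $\xi_i$. The graded pieces have $\beta\succeq0$, by Lemma \ref{lem:eff}(1) and $(*)$. The class $\xi_i-\mu_i\sfH/v$ is vertical, so its square pushes forward to a class $\preceq0$. Therefore
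\[
\beta(\widehat\cV)\succeq-\frac12\sum r_i\,\pi_*\xi_i^2
\succeq-\frac1v\,\pi_*\Big(\sfH\cdot\sum r_i\mu_i\xi_i\Big)+\frac{\sum r_i\mu_i^2}{2v^2}\,\pi_*\sfH^2 .
\]
Since $\mu_i-\mu_{i+1}=1$, summation by parts gives
\[
\sum r_i\mu_i\xi_i=\sum_{i<k}\Big(c_1(\cF_i)+\frac{p\rk\cF_i}{2r}B\Big).
\]
Each $-c_1(\cF_i)$ is effective, because $\cF_i\subset V\otimes\cO$. The total coefficient of $B$ is at most $r^2$. The proposition follows from the nefness of $\sfH$ and \eqref{eq:hassett}.
\end{proof}

\subsection{Sweeping families have few nodes.}
The idea of the next proof, to restrict a section many times to the nodal boundary and then forget the nodes, is that of \cite{BG}.

\begin{prop}\label{prop:few}
For $d$ sufficiently large and $g\gg d$, the class $\frac1{20}\Theta-\sfN$ is pseudoeffective.
\end{prop}

\begin{proof}
Let $H_b$ be the normalization of $\Mb_{0,b}$ in the Hurwitz space with ordered branch points. It is irreducible: in Clebsch's normal form consecutive transpositions are equal or overlap, so an odd power of each standard braid fixes it. By the Frobenius formula, its degree $\mathsf d_b$ over $\Mb_{0,b}$ is asymptotic to $2\binom d2^b/d!^2$ as $b\to\infty$. Put
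\[
\eps=\tfrac1{500},\qquad k=\lfloor\eps b\rfloor,\qquad b'=b+2k,\qquad N=b'-3.
\]
We study sections $f$ of $a\psi$ on $H_{b'}$, for a large integer $a$. Put $t=ad/\eps$.

{\sl Step 1: Taylor coefficients.} Let $I$ be a set of $k$ disjoint pairs of branch points. Consider the locus where each pair forms a bubble with equal transpositions and the other $b$ transpositions generate $S_d$. Let $Z_I$ be the normalization of its closure. It is irreducible. A general point consists of a cover in $H_b$ with branch points $z_1,\dots,z_b$, points $w_1,\dots,w_k$ of the target, and a pair of points over each $w_i$. At such a point $H_{b'}$ is \'etale over $\Mb_{0,b'}$.

Expand $f$ in the $k$ normal coordinates. The coefficient of an exponent $(s_1,\dots,s_k)$ which is minimal among those occurring is a regular section of $a\sum\psi_{z_l}+\sum s_i\psi_{w_i}$ on $Z_I$. View it as a tensor in the $dz_l$ and $dw_i$. It has poles of order at most $2a$ along $z_l=z_{l'}$, at most $a+s_i$ along $w_i=z_l$, and at most $s_i+s_{i'}$ along $w_i=w_{i'}$.

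If the transpositions at the two colliding points commute, the pole has order at most $8a$. To see this, let the branch points collide on a fixed $\P^1$ without forming bubbles. The local pure braid group acts trivially on the monodromy. So $f$, multiplied by the $2a$-th powers of the differences of the colliding branch points, is single valued and holomorphic. At most four of these differences join the two clusters, which gives the bound.

At most a fraction $4/d$ of the pairs over $w_i$ fail to commute with a given transposition. Suppose that $t'\ge t$ and all $s_i\le t'$. Take the norm of the coefficient over the $\binom d2^k$ choices of pairs, and divide its divisor by $\binom d2^k$. This {\sl normalized norm} has pole order at most
\begin{equation}\label{eq:pole}
8a+8t'/d\le9t'/d
\end{equation}
along each collision of two points.

{\sl Step 2: there is a nonzero $f$ whose coefficients with all $s_i<t$ vanish, for every $I$.} The class $\psi$ is ample, and the product of $N$ distinct cotangent classes on $\Mb_{0,b'}$ has degree $N!$. As $a\to\infty$, we therefore have at least $(1+o(1))\,\mathsf d_{b'}\,a^N N!$ sections.

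Impose the vanishing conditions in order of total degree, so that each exponent is minimal when it is treated. There are at most $t^kb'^{2k}/k!$ coefficients to treat. To bound the dimension of the space in which each lies, fix three of the $z_l$ and normalize $(\P^1)^{N-k}$ in $Z_I$. On an irreducible normal cover of $(\P^1)^{N-k}$ of degree $\mathsf d$, a divisor whose pushforward has degree at most $\mathsf dD$ in each variable has volume at most $(N-k)!\,\mathsf d\,D^{N-k}$. This follows from Fujita approximation and the Khovanskii--Teissier inequality \cite[Theorems 11.4.4 and 1.6.1]{Laz}. By \eqref{eq:pole}, each coefficient lies in a space of dimension at most
\[
(1+o(1))\binom d2^k\mathsf d_b\,(4500\,b'a)^{N-k}.
\]
For large $b$ and then large $a$, the ratio of conditions to sections is at most
\[
2\cdot\frac{b'^k}{k!}\cdot\frac{b'^N}{N!}\cdot4500^N\Big(\frac2{d-1}\Big)^k
\le2\cdot40000^{\,b'}\Big(\frac2{d-1}\Big)^k.
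\]
Since $k\ge b'/1000$, this is less than one once $d$ exceeds an absolute constant.

{\sl Step 3: restriction.} Choose a divisor of type $\sfN$ along which $f$ vanishes to the least order $s_1$, and restrict the leading coefficient to it. The result vanishes to order at least $s_1$ along every divisor of type $\sfN$ formed by two of the remaining branch points. Repeat this $k$ times in all. We obtain a set $I$ and a nonzero coefficient with minimal exponent $s_1\le\dots\le s_k$. By Step 2, $t':=s_k\ge t$. This coefficient vanishes to order at least $t'$ along each divisor of type $\sfN$ formed by two of the $z_l$.

{\sl Step 4: forgetting the nodes.} Let $S$ be a smooth complete curve through a general point of $H_b$, and let $P\to S$ be the Hassett model of its target. At a general point of a vertical divisor of the fiber power $P^k_S$, the $w_i$ are distinct and away from the branch points and nodes. So the normalized norm gives an effective $\Q$-divisor on $P_S^k$ of class
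\[
a\psi-t'\sfN+\sum_i\Big(s_i\omega_i+\frac{9t'}dB_i\Big)+\frac{9t'}d\sum_{i<i'}\{w_i=w_{i'}\}.
\]
Here a subscript $i$ denotes pullback from the $i$th factor. Intersect with the product of the nef classes $\sfH_i/v$, and use $\omega\cdot\sfH\le\sfH^2$. This gives the inequality of degrees
\[
\sfN\le\frac\eps d\psi+\frac kv\Big(\sfH^2+\frac9dB\cdot\sfH\Big)+\frac{9k^2}{2dv^2}\sfH^2 .
\]
As $k/v\le2\eps d$, it follows from \eqref{eq:hassett} that $\sfN\cdot S\le(23\eps+36\eps^2)\,\Theta\cdot S\le\frac1{20}\Theta\cdot S$. A class which is nonnegative on all curves through a general point is pseudoeffective \cite{BDPP}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:high}.}
Choose a self-conjugate partition of $d$ whose diagram consists of a square and $O(\sqrt d)$ further boxes, lying in a bounded number of further rows and columns. Let $V$ be the corresponding representation. Let $\chi_2,\chi_3,\chi_{22}$ be its character values, divided by $r$, at a transposition, a three-cycle and a double transposition. Self-conjugacy gives $\chi_2=0$.

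By the Jucys--Murphy formula, the sum of the squared contents of the boxes is $\binom d2+2\binom d3\chi_3$. For our diagram this sum is $(1+o(1))d^2/6$, so $\chi_3=-(1+o(1))/d$.

Decompose $V=\bigoplus V_i$ into irreducible representations of $S_e$. Taking the trace of the square of the sum of the transpositions in $S_e$ gives
\begin{equation}\label{eq:variance}
4\binom e2\sum\frac{r_i}r\Big(\frac{p_i}{r_i}-\frac12\Big)^2=1+2(e-2)\chi_3+\binom{e-2}2\chi_{22}.
\end{equation}
For $e=d$ the left side vanishes, so $\chi_{22}=(2+o(1))/d^2$. The right side is therefore $(1-e/d)^2+o(1)$, uniformly in $e$.

Put $s=5-1/d$, and consider the pseudoeffective class
\[
X=\Big(12-\frac{80}d\Big)\frac{\mathsf Y}r+\frac6d\Big(\frac1{20}\Theta-\sfN\Big).
\]
We check the hypothesis of Lemma \ref{lem:push}, first fixing a large $d$ and then letting $g\to\infty$.

We have $q=r/32$, $p=r/2$, $p'=r(1+\chi_{22})/4$ and $p''=r(1-\chi_3)/3$. On $\sfN,\sfT,\sfD$, the coefficients of $\mathsf Y/r$ tend to
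\[
-\frac1{16},\qquad\frac{5-32\chi_3}{432},\qquad-\frac{\chi_{22}}{16},
\]
and those of $s\lambda-\delta$ tend to $s/4-2$, $s/36$ and $0$. The coefficients of $s\lambda-\delta-X$ therefore tend to
\[
\frac{3+o(1)}{4d},\qquad\frac{1+o(1)}{108d},\qquad\frac{3+o(1)}{10d^2}.
\]
All three are positive for large $d$.

Now let $\Delta$ be a higher boundary divisor which is not contracted. By Lemma \ref{lem:boundary}, its coefficient in $s\lambda-\delta-X$ is at least
\[
\Big(\frac14+\frac{19}{8d}\Big)\psi_j-\Big(\frac3{10d}+\frac{12r}v\Big)j-\min\Big(d,\frac j4+1\Big),
\]
with an additional term $(12-80/d)\ell_\Delta/r$ when $j\le d$. If $j\ge10d$, this is positive because $\psi_j\ge j/2$. If $j<10d$, then $\psi_j\to j$, and the displayed expression is at least $2j/d-1$ for large $g$. This settles the case $j>d$.

Finally suppose $j\le d$. Lemma \ref{lem:boundary} gives $G_\Delta=S_e$ and $j\ge3(e-1)$, so $e\le d/3+1$. By Proposition \ref{prop:beta}(1) and \eqref{eq:variance},
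\[
\frac{\ell_\Delta}r\ge\frac{j^2}{16e(e-1)}\Big(\frac49-o(1)\Big)\ge\frac18-o(1).
\]
The additional term thus exceeds one for large $d$, and the coefficient is again positive.\qed

\section{Open questions.}

The semigroup argument of Section \ref{sec:E8} gives nothing in four genera.

\begin{question}
Is the lower bound of Corollary \ref{cor:lower} sharp for $g=12,14,18,24$?
\end{question}

In degree five we have not made the genus threshold explicit. The value of $d_0$ produced by Section \ref{sec:high} is enormous, and we know nothing exact in the intermediate degrees.

\begin{question}
What is the least $d$ for which $s(\Hdg)$ does not tend to $5+6/d$ as $g\to\infty$? Is it $7$?
\end{question}

The results of \cite{BG} suggest that Theorem \ref{thm:high} is far from sharp.

\begin{question}
Does $\limsup_{g\to\infty}s(\Hdg)$ tend to zero as $d\to\infty$?
\end{question}

\begin{thebibliography}{BDPP}\small
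\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).
\bibitem[BG]{BG} B. Bakker, S. Grushevsky, \emph{The asymptotic slopes of $\overline{\mathcal M}_g$ and $\overline{\mathcal A}_g$}, arXiv:2612.02343.
\bibitem[Bor]{Bor} A. V. Borovik, \emph{The structure of finite subgroups of simple algebraic groups}, Algebra i Logika 28 (1989).
\bibitem[BP]{BP} G. Bujokas, A. Patel, \emph{Invariants of a general branched cover of $\P^1$}, arXiv:1504.03756.
\bibitem[BZ]{BZ} V. Beorchia, F. Zucconi, \emph{On the slope of fourgonal semistable fibrations}, arXiv:1209.3571.
\bibitem[Cas]{Cas} G. Casnati, \emph{Covers of algebraic varieties II}, J. Algebraic Geom. 5 (1996).
\bibitem[CE]{CE} G. Casnati, T. Ekedahl, \emph{Covers of algebraic varieties I}, J. Algebraic Geom. 5 (1996).
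\bibitem[CH]{CH} M. Cornalba, J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988).
\bibitem[Cox]{Cox} D. Cox, \emph{The Noether--Lefschetz locus of regular elliptic surfaces with section and $p_g\ge2$}, Amer. J. Math. 112 (1990).
\bibitem[CVZ]{CVZ} W. Castryck, F. Vermeulen, Y. Zhao, \emph{Scrollar invariants, syzygies and representations of the symmetric group}, arXiv:2201.06322.
\bibitem[Dol]{Dol} I. Dolgachev, \emph{Classical Algebraic Geometry}, Cambridge University Press, 2012.
\bibitem[DP13]{DP13} A. Deopurkar, A. Patel, \emph{Sharp slope bounds for sweeping families of trigonal curves}, Math. Res. Lett. 20 (2013).
\bibitem[DP18]{DP18} A. Deopurkar, A. Patel, \emph{Syzygy divisors on Hurwitz spaces}, arXiv:1805.00648.
\bibitem[GK]{GK} G. van der Geer, A. Kouvidakis, \emph{The Hodge bundle on Hurwitz spaces}, Pure Appl. Math. Q. 7 (2011).
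\bibitem[Has]{Has} B. Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. 173 (2003).
\bibitem[KKZ]{KKZ} A. Kokotov, D. Korotkin, P. Zograf, \emph{Isomonodromic tau function on the space of admissible covers}, Adv. Math. 227 (2011).
\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Springer, 1996.
\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I, II}, Springer, 2004.
\bibitem[LL]{LL} A. Landesman, D. Litt, \emph{Geometric local systems on very general curves and isomonodromy}, J. Amer. Math. Soc. 37 (2024); arXiv:2202.00039.
\bibitem[LP]{LP} Y. Lekili, A. Polishchuk, \emph{A modular compactification of $\mathcal M_{1,n}$ from $A_\infty$-structures}, J. Reine Angew. Math. 755 (2019).
\bibitem[Pat]{Pat} A. Patel, \emph{Special codimension one loci in Hurwitz spaces}, arXiv:1508.06016.
\bibitem[Sta]{Sta} Z. Stankova-Frenkel, \emph{Moduli of trigonal curves}, J. Algebraic Geom. 9 (2000).
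\end{thebibliography}

\end{document}
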